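\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{Diffusion on graphs settles in cubic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the chip-firing game called \emph{diffusion}, the vertices of a graph carry integer labels, and at every step one chip crosses each edge from its richer end to its poorer end. Long and Narayanan proved that on a finite graph this process ends up with period 1 or 2. We determine how long it takes to do so. With $n$ vertices and initial labels between $0$ and $M\ge1$, the worst case is $\Theta(nM+n^3)$ steps, and the coefficient of $M$ is exactly $\lfloor n^2/4\rfloor/n$. We also extend their theorem to bounded configurations on infinite graphs of bounded degree and subexponential growth, and show that no exponential rate of growth can be allowed. In particular, we answer a question of theirs by exhibiting bounded labels that all tend to infinity.
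\end{abstract}

\maketitle

\section{Introduction}
A chip-firing game moves chips around a graph according to a local rule, and the first things one wants to know about such a game are whether it settles down and how soon. For the original game, these questions go back to Bj\"orner, Lov\'asz and Shor~\cite{bls}. This paper is about \emph{diffusion}, a game due to Duffy, Lidbetter, Messinger and Nowakowski~\cite{dlmn} in which, at every step, a chip passes along each edge with unequal ends from the richer end to the poorer one. Vertices are allowed to go into debt.

Confirming a conjecture from~\cite{dlmn}, Long and Narayanan~\cite{ln} proved that diffusion on a finite graph is eventually periodic with period 1 or 2. Carlotti and Herrman~\cite{ch} then showed that on $n$ vertices no label ever falls more than $n-2$ below the initial minimum, and Mullen, Nowakowski and Cox~\cite{paths,poly} studied the periodic configurations of paths and complete graphs. As is pointed out in~\cite{cmn}, the theorem of~\cite{ln} says nothing about when the periodic behaviour begins. If the initial labels lie between $0$ and $M$, then some bookkeeping extracts a bound of $O(nM^2+n^3)$ steps from its proof. We know of no better upper bound in the literature, and of no lower bound beyond the order $nM$ that a path easily gives. Here we find the correct order of magnitude for all values of $M$.

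To state our results, we need some notation. All graphs are simple and locally finite. Given real labels $w=(w_v)$ on the vertices of a graph $G$, let
\[D_G(w)_v=\sum_{u\sim v}\sgn(w_u-w_v).\]
Diffusion from an integer configuration $w(0)$ is the sequence defined by $w(t+1)=w(t)+D_G(w(t))$. When $G$ is finite, the \emph{pre-period} is the least $t$ with $w(t+2)=w(t)$. Let $T(n,M)$ be the largest pre-period over all $n$-vertex graphs and all initial configurations with labels in $\{0,1,\dots,M\}$, and put $\gamma_n=\lfloor n^2/4\rfloor/n$. Our main result is the following.

\begin{theorem}\label{main}
For all $n,M\ge1$, we have
\[\gamma_nM-n^2\le T(n,M)\le\gamma_nM+9n^3.\]
Moreover, there is an absolute constant $\alpha>0$ such that $T(n,1)\ge\alpha n^3$ for all $n\ge1800$. Consequently, $T(n,M)=\Theta(nM+n^3)$ uniformly in $n\ge1800$ and $M\ge1$.
\end{theorem}

Long and Narayanan also asked what happens on infinite graphs of bounded degree, and specifically whether bounded labels remain bounded there; this is repeated as Question~2 in~\cite{ch}. The answer turns out to be governed by the growth of the graph, as it is in the work of Moran~\cite{moran} and of Ginosar and Holzman~\cite{gh} on majority dynamics.

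\begin{theorem}\label{infinite}
Let $o$ be a vertex of a connected graph of maximum degree at most $\Delta\ge1$, and suppose that
\[Z=\sum_v\exp\left(-\frac{\dist(o,v)}{5000\Delta^2}\right)<\infty.\]
If all initial labels lie in $[0,M]$, then the sequence $(w_o(t))_{t\ge0}$ is eventually periodic with period 1 or 2, and it stays within $100\Delta^2\log(4Z)$ of $[0,M]$.
\end{theorem}

Thus, on a graph of bounded degree in which the balls of radius $r$ about some vertex have size $e^{o(r)}$, every vertex is eventually periodic from every bounded configuration. On the lattice $\Z^d$, where $Z$ does not depend on $o$, the labels are also uniformly bounded. Our last result shows that subexponential growth cannot be relaxed to any exponential rate.

\begin{theorem}\label{examples}
There is a bounded initial configuration from which every label tends to infinity
\begin{enumerate}
\item on the $4$-regular tree, and
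\item for each $\varepsilon>0$, on some connected graph of bounded degree in which the balls of radius $r$ about any fixed vertex have size $O(e^{\varepsilon r})$.
\end{enumerate}
On the $3$-regular tree, there is a bounded initial configuration from which no vertex is eventually periodic.
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorems~\ref{infinite} and~\ref{examples} in Section~\ref{sec:inf}. Section~\ref{sec:conc} collects some remarks and the problems that remain open.

\section{Proof of the main result}\label{sec:main}
The upper bound has two stages. A family of cut inequalities shows that after $\gamma_nM$ steps all labels are within $2n$ of their mean, and from then on the potential of Long and Narayanan has only $O(n^3)$ left to lose. The main difficulty is the cubic lower bound, for which we must build a graph that spends this potential at a bounded average rate.

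We begin with an identity that is used throughout. For an edge $uv$, write $x_{uv}(t)=\sgn(w_u(t)-w_v(t))$, and call the edge \emph{active} at time $t$ if $x_{uv}(t)+x_{uv}(t+1)\ne0$. If no edge at $v$ is active at time $t$, then $w_v(t+2)=w_v(t)$. More generally, for any real weights $\mu_v$, collecting terms edge by edge gives
\begin{equation}\label{parts}
\sum_v\mu_v\bigl(w_v(t+2)-w_v(t)\bigr)=-\sum_{uv\in E(G)}\bigl(x_{uv}(t)+x_{uv}(t+1)\bigr)(\mu_u-\mu_v).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Components evolve independently and $\gamma_n$ is non-decreasing, so we may assume that $G$ is connected and $n\ge2$. Subtracting the mean from every label does not affect the dynamics, so we may also assume that the labels sum to zero; their differences are still integers.

We first add a term to the potential of~\cite{ln} so that it decreases strictly. Let
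\[Q(t)=2\sum_vw_v(t)w_v(t+1)+\sum_{uv\in E(G)}|x_{uv}(t)|.\]

\begin{lemma}\label{potential}
On any finite graph, $Q(t)-Q(t+1)$ is at least the number of edges active at time $t$.
\end{lemma}
\begin{proof}
Write $x=x_{uv}(t)$ and $y=x_{uv}(t+1)$. By~\eqref{parts} with $\mu_v=w_v(t+1)$, the edge $uv$ contributes
\[-2(x+y)\bigl(w_u(t+1)-w_v(t+1)\bigr)+|y|-|x|\]
to $Q(t+1)-Q(t)$. This is zero if the edge is not active. Otherwise, name its ends so that $x+y>0$. If $y=1$, then the contribution is at most $-2+1$, and if $y=0$, then $x=1$ and the contribution is $-1$.
\end{proof}

For a set $A$ of vertices, write $w(A)=\sum_{v\in A}w_v$. Call $w\in\R^n$ \emph{$\beta$-balanced}, where $\beta\ge0$, if its entries sum to zero and $w(A)\le\beta|A|(n-|A|)$ for every $A$. The next lemma says that this inequality has slack unless $A$ consists of the richest vertices. It is a cut version of the `good digraph encodings' that Carlotti and Herrman~\cite{ch} use to show that labels cannot spread out.

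\begin{lemma}\label{slack}
If $w$ is $\beta$-balanced, then $w(A)\le\beta\pi(A)$ for every $A$, where $\pi(A)$ is the number of pairs $(u,v)$ with $u\in A$, $v\notin A$ and $w_u>w_v$.
\end{lemma}
\begin{proof}
Number the vertices so that $w_1\ge\dots\ge w_n$, putting the members of $A$ last among equal labels. Then $\pi(A)$ counts the pairs $u<v$ with $u\in A$ and $v\notin A$. Let $F$ be the least concave majorant of $j\mapsto|A\cap[j]|$ on $\{0,\dots,n\}$, where $[j]=\{1,\dots,j\}$, and put $\phi_j=F(j)-F(j-1)$. The sequence $\phi$ is non-increasing, and $[n]$ splits into intervals $I$ on each of which $\phi$ takes the constant value $\phi_I=|A\cap I|/|I|$. Summing by parts twice, we get
\begin{align*}
w(A)\le\sum_{j}\phi_jw_j&=\sum_{j<n}(\phi_j-\phi_{j+1})\,w([j])\\
&\le\beta\sum_{j<n}(\phi_j-\phi_{j+1})\,j(n-j)=\beta\sum_{u<v}(\phi_u-\phi_v).
\end{align*}
Pairs inside one interval contribute nothing to the last sum. If $I$ precedes $J$, then the pairs in $I\times J$ contribute
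\[|I||J|(\phi_I-\phi_J)\le|I||J|\phi_I(1-\phi_J)=|A\cap I|\,|J\setminus A|.\]
These quantities add up to at most $\pi(A)$.
\end{proof}

\begin{lemma}\label{shrink}
If $w(t)$ is $\beta$-balanced with $\beta\ge2$, then $w(t+1)$ is $\beta'$-balanced with $\beta'=\beta-1/\lfloor n^2/4\rfloor$.
\end{lemma}
\begin{proof}
Let $A$ have size $k$ with $0<k<n$, and let $\ell$ be the number of pairs $(u,v)$ with $u\in A$, $v\notin A$ and $w_u(t)\le w_v(t)$. By Lemma~\ref{slack}, the total label of $A$ at time $t$ is at most $\beta k(n-k)-\beta\ell$. If $\ell=0$, then no chip enters $A$, and at least one leaves because $G$ is connected. If $\ell\ge1$, then at most $\ell$ chips enter, and $\beta\ell-\ell\ge1$. Either way, the total label of $A$ at time $t+1$ is at most $\beta k(n-k)-1\le\beta'k(n-k)$.
\end{proof}

Any vector with sum zero satisfies $w(A)=\frac1n\sum_{u\in A,\,v\notin A}(w_u-w_v)$, so $w(0)$ is $(M/n)$-balanced. By Lemma~\ref{shrink}, there is a time $t_0\le\gamma_nM$ at which $w(t_0)$ is $2$-balanced. Taking $A$ to be a single vertex or its complement shows that $|w_v(t_0)|\le2(n-1)$ for every $v$. Since $\sum_vw_vD_G(w)_v=-\sum_{uv\in E(G)}|w_u-w_v|\le0$, it follows that
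\[Q(t_0)\le8n(n-1)^2+n(n-1)/2.\]
On the other hand, a label changes by at most $n-1$ in a step, so $Q(t)\ge-n(n-1)^2/2$ for all $t$. By Lemma~\ref{potential}, there is a time $t\le t_0+9n^3$ at which no edge is active, and then $w(t+2)=w(t)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
For the linear bound, take a path on $n\ge2$ vertices. Put $M$ chips on each vertex of the set $A$ of its first $\lfloor n/2\rfloor$ vertices and none elsewhere, and let $T$ be the pre-period. As $Q(T+2)=Q(T)$, no edge is active at time $T$. The difference across an edge changes by at most $4$ in a step, so all these differences are at most $3$ at time $T$. Now consider $\frac1n\sum_{u\in A,\,v\notin A}(w_u-w_v)$, the excess of $A$ over its share of the chips. It starts at $\gamma_nM$, changes by at most $1$ in each step, and is at most $3n\gamma_n\le n^2$ at time $T$. Hence $T\ge\gamma_nM-n^2$.

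For the cubic bound, we first show that diffusion can simulate a more flexible game, and then construct a slow instance of that game.

The \emph{token game} is played on an oriented graph $H$ in which each arc has a \emph{type} $(f,g)$, a pair of positive integers. Each vertex $v$ has an integer \emph{count} $c_v$ of tokens, possibly negative. A \emph{round} consists of two halves, in each of which all arcs act simultaneously.
\begin{itemize}
\item In the first half, an arc $u\to v$ of type $(f,g)$ moves one token from $u$ to $v$ if $c_u-c_v\ge f$.
\item In the second half, it moves one token from $v$ to $u$ if $c_v-c_u\ge g$.
\end{itemize}
For a positive integer $K$, call $H$ \emph{$K$-realisable} if its degrees are at most $K$ and there are integer vectors $a$ and $b$, with entries in $[-K,K]$, such that every arc $u\to v$ of type $(f,g)$ satisfies
\[a_v-a_u=2f-1\qquad\text{and}\qquad b_u-b_v=2g-1.\]

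\begin{lemma}\label{simulate}
Let $H$ be $K$-realisable with $m$ vertices. Consider a token game on $H$ in which all counts lie in $[-K,K]$ throughout the first $R$ rounds, and let $c(r)$ be the vector of counts after $r$ rounds. Then there is a graph on $m+48K$ vertices containing $H$, with an initial configuration of zeros and ones, such that
\[w_v(2r+1)=a_v+2c_v(r)+6K\]
for all $v\in V(H)$ and $0\le r\le R$.
\end{lemma}
\begin{proof}
Write $D$ for the operator of the undirected graph underlying $H$, and put $h=b-a-D(a)$, so that $|h_v|\le3K$. The vectors $a$ and $b$ order the ends of each edge in opposite ways, so $D(b)=-D(a)$. Hence
\[a+D(a)+h=b\qquad\text{and}\qquad b+D(b)-h=a.\]
Suppose that the two halves of a round change the counts from $c$ to $c'$ and then to $c''$. Under the labelling $a+2c$, the ends of an arc $u\to v$ of type $(f,g)$ differ by an odd number, and $u$ is the richer end exactly when $c_u-c_v\ge f$. In that case, a chip passes from $u$ to $v$ where under $a$ it passed from $v$ to $u$, a net change of two chips. The same reasoning applies to $b+2c'$, and we obtain
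\begin{equation}\label{forced}
\begin{aligned}
(a+2c)+D(a+2c)+h&=b+2c',\\
(b+2c')+D(b+2c')-h&=a+2c''.
\end{aligned}
\end{equation}

It remains to supply the alternating terms $\pm h$ and the starting labels. Let $N=12K$, and take new sets $X',X,Y,Y'$ of $N$ vertices each. Join $X'$ to $X$, $X$ to $Y$, and $Y$ to $Y'$ by complete bipartite graphs. Join each $v\in V(H)$ to exactly $p_v$ vertices of $X$ and exactly $p_v+h_v$ vertices of $Y$, where $p_v=a_v+2c_v(0)+6K$. This is possible because $3K\le p_v\le9K$. Give the vertices of $X'\cup X$ the initial label $1$, and all other vertices the label $0$. Then $w_v(1)=p_v$ for $v\in V(H)$.

We claim that up to time $2R+1$ the new vertices have the following labels, where $d$ denotes the number of neighbours that the vertex in question has in $H$.
\[
\begin{array}{c|cccc}
&X'&X&Y&Y'\\ \hline
t\text{ odd}&1&1-N-d&N&0\\
t\ge2\text{ even}&1-N&1+N&-N-d&N
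\end{array}
\]
This is immediate for $t=1$. Provided the labels on $H$ lie in $[3K,9K]$, at odd times each vertex of $X$ is poorer than all its neighbours and each vertex of $Y$ is richer than all its neighbours, while at even times the reverse holds. Therefore each row of the table leads to the other. Furthermore, a vertex $v\in V(H)$ gains $h_v$ chips from $X\cup Y$ at odd times and $-h_v$ at even times. By~\eqref{forced}, the labels on $H$ then follow the token game, with $6K$ added to each, and so they stay in $[3K,9K]$. The claim and the lemma follow together by induction on $t$.
\end{proof}

Our slow game consists of a long channel along which a single pulse bounces back and forth. Each bounce deposits tokens at one end or withdraws them at the other. The ends are designed so that they present the same face to the channel however many tokens they have exchanged with it, and this lets the pulse survive quadratically many bounces.

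Fix $L\ge3$. The oriented graph $H_L$ has $7L$ vertices, in three parts.
\begin{itemize}
\item The \emph{channel} has vertices $v_1,\dots,v_L$, and arcs $v_i\to v_{i+1}$ of type $(1,2)$.
\item The \emph{sink} has vertices $r_0,\dots,r_{L-1}$, twins $r'_0,\dots,r'_{L-1}$ of these, and \emph{shelves} $z_1,\dots,z_L$. Its arcs are those listed below, together with the same arcs with each $r_i$ replaced by $r_i'$.
\[
\begin{array}{ll}
v_L\to r_0&\text{of type }(1,L+2),\\
z_j\to r_0&\text{of type }(2,j),\text{ for }1\le j\le L,\\
r_1\to r_0&\text{of type }(L+2,1),\\
r_{i+1}\to r_i&\text{of type }(2,1),\text{ for }1\le i\le L-2.
\end{array}
\]
\item The \emph{source} is a second copy of the sink, attached to $v_1$ in place of $v_L$, with all its arcs reversed and their types unchanged.
\end{itemize}
Identifying each vertex with its twin turns $H_L$ into a tree, so suitable vectors $a$ and $b$ exist, with $a_{v_1}=b_{v_1}=0$ and with equal entries on twins. Adding up the prescribed differences along paths from $v_1$ shows that their entries are at most $3L+2(2L+3)+3L\le12L$ in absolute value. The degrees are at most $L+2$, so $H_L$ is $12L$-realisable.

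\begin{lemma}\label{slow}
Start the token game on $H_L$ with count $1$ at $v_1$ and count $0$ elsewhere. Then throughout the first $2L^3$ rounds all counts lie in $[-L,L]$, and $c(r+1)\ne c(r)$ for all $r<2L^3$.
\end{lemma}
\begin{proof}
We first describe one round in the sink. For $\eta\in\{0,1\}$, say that the sink is in \emph{state} $(y_0,\dots,y_{L-1};\eta)$ if
\begin{itemize}
\item $r_i$ and $r_i'$ have count $y_i$ for each $i\ge1$,
\item $r_0$ and $r_0'$ have count $-\eta$, and
\item $z_j$ has count $2$ if $j\le y_0+\eta$, and count $0$ otherwise.
\end{itemize}
Suppose that a round begins in such a state. Let $\delta=1$ if $c_{v_L}+\eta\ge1$ at that moment, in which case we say that the round has a \emph{delivery}, and let $\delta=0$ otherwise. Assume that $|c_{v_L}|\le1$ during the round, and that all of $y_0,\dots,y_{L-1}$, $y_0+\eta$ and $y_0+\delta$ lie in $\{q,q+1\}$ for some $q$ with $0\le q<L$.

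In the first half, $v_L$ passes $\delta$ tokens to each of $r_0$ and $r'_0$. Each shelf with count $2$ passes one token to each of $r_0$ and $r_0'$, and the empty shelves pass none because $\eta<2$. No other arc of the sink acts, since $y_1+\eta<L+2$ and $y_{i+1}-y_i<2$. So all shelves are now empty, and $r_0$ and $r_0'$ have count $y_0+\delta$.

In the second half, $r_0$ passes one token to each $z_j$ with $j\le y_0+\delta$. It passes none to $v_L$, since $y_0+\delta-c_{v_L}<L+2$. In addition, each $r_i$ with $0\le i\le L-2$ passes a token to $r_{i+1}$ exactly when it has the larger count. The twins do the same. The round therefore ends in a state of the same form, which is obtained as follows.
\begin{enumerate}
\item Add $\delta$ to $y_0$.
\item Simultaneously for all $i$ with $y_i>y_{i+1}$, move one unit from $y_i$ to $y_{i+1}$.
\item Set $\eta=1$ if a unit has just left $y_0$, and $\eta=0$ otherwise.
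\end{enumerate}
The only effect on the channel is that $v_L$ loses $2\delta$ tokens.

Let $\Sigma_k$ be the state with $y_i=\lfloor(k+i)/L\rfloor$ and $\eta=0$. The sink starts in $\Sigma_0$, and it stays in $\Sigma_k$ until a delivery occurs. Suppose that $k<L^2$, and write $k=qL+j$ with $0\le j<L$. In $\Sigma_k$, the first $L-j$ of the $y_i$ are equal to $q$ and the rest are equal to $q+1$. A delivered unit thus advances by one place in each round until it reaches position $L-j-1$. If there is no further delivery in the meantime, the sink arrives at $\Sigma_{k+1}$ within $L$ rounds. Our assumptions on the $y_i$ hold throughout, and $\eta$ can be $1$ only at the end of the round of the delivery.

The rules of the token game are unchanged if all arcs are reversed and all counts are negated. So the source behaves in the same way with signs reversed, and a delivery to it makes $v_1$ gain two tokens.

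We now follow the channel, in which exactly one count will be non-zero at any moment, with value $\pm1$. Its arcs then never act in the second half of a round. In the first half, they move a count of $+1$ one place towards $v_L$, or a count of $-1$ one place towards $v_1$. After $L-1$ rounds the $+1$ is at $v_L$, and in round $L$ a delivery turns it into $-1$. There is no delivery in round $L+1$, since $c_{v_L}+\eta\le0$, and after that $\eta=0$, so the sink receives no further delivery until the $+1$ returns. The $-1$ reaches $v_1$ after round $2L-1$. In round $2L$ a delivery to the source turns it back into $+1$, and by symmetry no further delivery to the source occurs until the $-1$ returns.

Deliveries at either end are therefore $2L$ rounds apart, which leaves that end time to pass from $\Sigma_k$ to $\Sigma_{k+1}$. By induction, this cycle of $2L$ rounds is performed at least $L^2$ times. During these cycles all counts lie in $[-L,L]$, and the channel changes in every round.
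\end{proof}

To finish, let $n\ge1800$ and $L=\lfloor n/600\rfloor$. Apply Lemma~\ref{simulate} to the game in Lemma~\ref{slow}, with $K=12L$ and $R=2L^3$. This gives a graph on $583L\le n$ vertices, which we pad with isolated vertices, and an initial configuration of zeros and ones for which $w(2R-1)\ne w(2R+1)$. Hence $T(n,1)\ge2R=4L^3\ge4(n/800)^3$. The last assertion of the theorem follows because $T(n,M)$ is non-decreasing in $M$.
\end{proof}

\section{Proofs of the results for infinite graphs}\label{sec:inf}
For majority dynamics, one passes from finite graphs~\cite{go} to infinite ones~\cite{moran,gh} by inserting slowly decaying weights into the potential, and we borrow this idea. Applied to $Q$, however, it produces errors proportional to the labels, which we do not yet know to be bounded. We therefore replace the product $w_v(t)w_v(t+1)$ by a combination of exponentials, for which the errors and the gains are on the same scale.

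\begin{proof}[Proof of Theorem~\ref{infinite}]
Put $\lambda=1/(100\Delta^2)$ and $\rho_v=\exp(-\lambda\dist(o,v)/50)$, so that $Z=\sum_v\rho_v$. Consider the symmetric function
\[\psi(a,b)=4e^{\lambda(a+b)/2}-e^{\lambda a}-e^{\lambda b}.\]
With $q=e^{\lambda(a-b)/2}$, we have $\psi(a,b)=e^{\lambda b}(3-(2-q)^2)$ and $\partial\psi/\partial a=\lambda e^{\lambda b}(1-(q-1)^2)$. If $|a-b|\le\Delta$, then $|q-1|\le\lambda\Delta\le1/100$, and so
\begin{equation}\label{psi}
e^{\lambda b}\le\psi(a,b)\le3e^{\lambda b}\qquad\text{and}\qquad1-\frac{\lambda}{100}\le\frac{1}{\lambda e^{\lambda b}}\frac{\partial\psi}{\partial a}\le1.
\end{equation}
Let $\Psi_v(t)=\rho_v\psi(w_v(t),w_v(t+1))$, let $\nu_v(t)=\sum_{u\sim v}|x_{uv}(t)|$, and define
\[\Phi(t)=\sum_v\left(1+\frac{\lambda^2}{10}\nu_v(t)\right)\Psi_v(t).\]
The labels at time $t$ lie in $[-\Delta t,M+\Delta t]$, so this sum and all those below converge absolutely.

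\begin{lemma}\label{expdrop}
Fix $t\ge0$ and let $E_v=\rho_ve^{\lambda w_v(t+1)}$. Then
\[\Phi(t)-\Phi(t+1)\ge\frac{\lambda^2}{20}\sum\max\{E_u,E_v\},\]
where the sum is over the edges $uv$ that are active at time $t$.
\end{lemma}
\begin{proof}
By~\eqref{psi} and the symmetry of $\psi$, we have $E_v\le\Psi_v(t+1)\le3E_v$. By the mean value theorem and the bound $\lambda^2\nu_v(t)/10\le\lambda/100$, we may also write
\[\left(1+\frac{\lambda^2}{10}\nu_v(t)\right)\bigl(\Psi_v(t+1)-\Psi_v(t)\bigr)=\lambda\mu_v\bigl(w_v(t+2)-w_v(t)\bigr)\]
with $|\mu_v-E_v|\le\lambda E_v/100$. It follows from~\eqref{parts} that $\Phi(t+1)-\Phi(t)$ is the sum, over all edges $uv$, of
\[-\lambda(x+y)(\mu_u-\mu_v)+\frac{\lambda^2}{10}(|y|-|x|)\bigl(\Psi_u(t+1)+\Psi_v(t+1)\bigr),\]
where $x=x_{uv}(t)$ and $y=x_{uv}(t+1)$. This term vanishes unless the edge is active. For an active edge, name the ends so that $x+y>0$, put $E=\max\{E_u,E_v\}$, and note that $e^{-\lambda/50}\le\rho_v/\rho_u\le e^{\lambda/50}$.

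If $y=1$, then $w_u(t+1)\ge w_v(t+1)+1$, so $E_v\le e^{-0.98\lambda}E_u\le(1-0.97\lambda)E_u$. Hence $E=E_u$ and $\mu_u-\mu_v\ge0.95\lambda E$, and the term is at most $-0.95\lambda^2E+0.6\lambda^2E$.

If $y=0$, then $x=1$ and $w_u(t+1)=w_v(t+1)$, so $|E_u-E_v|\le0.02\lambda E$. Hence $|\mu_u-\mu_v|\le0.04\lambda E$, and the term is at most $0.04\lambda^2E-0.1\lambda^2E$.

In both cases the term is at most $-\lambda^2E/20$.
\end{proof}

In particular, $\Phi$ is non-increasing, and~\eqref{psi} gives
\[e^{\lambda w_o(t)}\le\Psi_o(t)\le\Phi(t)\le\Phi(0)\le4e^{\lambda M}Z.\]
Thus $w_o(t)\le M+\lambda^{-1}\log(4Z)$. The labels $M-w_v(t)$ also evolve by diffusion, so the same argument gives $w_o(t)\ge-\lambda^{-1}\log(4Z)$. This means that $E_o\ge1/(4Z)$ at all times. By Lemma~\ref{expdrop}, the positive quantity $\Phi$ drops by at least $\lambda^2/(80Z)$ whenever an edge at $o$ is active. This can happen only finitely often, so $w_o(t+2)=w_o(t)$ for all large $t$.
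\end{proof}

The counterexamples are all waves that travel inwards from infinity through a layered graph.

\begin{proof}[Proof of Theorem~\ref{examples}]
Suppose that the vertices of a graph are partitioned into layers $V_i$, and that each vertex of $V_i$ has $d_i$ neighbours in $V_{i-1}$, $d_i+k$ neighbours in $V_{i+1}$, and no others. The layers are indexed either by $\Z$, or by the non-negative integers with $d_0=0$. Take $S\colon\Z\to\{-1,1\}$ and $W\colon\Z\to\Z$ with $W(j+1)-W(j)=S(j)$, and take integers $\theta_i$. Give every vertex of $V_i$ the label
\[w_i(t)=kW(t+i)+d_iS(t+i-1)-\theta_i\]
at time $t$. Since $w_i(t+1)-w_i(t)=(d_i+k)S(t+i)-d_iS(t+i-1)$, these labels evolve by diffusion provided that
\begin{equation}\label{wave}
\sgn\bigl(w_{i+1}(t)-w_i(t)\bigr)=S(t+i)\qquad\text{for all $i$ and $t$}.
\end{equation}

The $3$-regular tree has a layering by $\Z$ with $d_i=1$ and $k=1$, obtained by directing all edges towards a fixed end. With $\theta_i=0$, both $w_{i+1}(t)-w_i(t)$ and $w_i(t+1)-w_i(t)$ are equal to $2S(t+i)-S(t+i-1)$, which has sign $S(t+i)$. So~\eqref{wave} holds for every $S$. Form $S$ by concatenating the blocks $(1,-1)$ and $(1,1,-1,-1)$ in an order that is not eventually periodic. Then the labels are bounded, and no vertex is eventually periodic.

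Next, suppose that $k=2$, that the $d_i$ are bounded, and that $d_i\le d_{i+1}+1$ for all $i$. Take $\theta_i=i+d_i$, and write $s=S(t+i-1)$. Then
\[w_{i+1}(t)-w_i(t)=
\begin{cases}
1+d_i(1-s)\ge1&\text{if }S(t+i)=1,\\
-3-2d_{i+1}+d_i(1-s)\le-1&\text{if }S(t+i)=-1,
\end{cases}\]
so~\eqref{wave} holds again. Let $S$ repeat the block $(1,1,1,-1)$. Then $W(j)=j/2+O(1)$, and hence $w_i(t)=t+O(1)$ uniformly in $i$. The initial labels are bounded, and every label tends to infinity.

Taking $d_i=1$ for all $i\in\Z$ gives the $4$-regular tree. In this case, up to an additive constant, the initial labels of successive layers simply repeat the pattern $0,3,4,5$.

To obtain slow growth, fix a large integer $B$, put $d_0=0$, and let $d_1,d_2,\dots$ repeat the block $(B,B-1,\dots,1)$. Define layer sizes by $m_0=(B+2)!$ and $m_{i+1}=m_i(d_i+2)/d_{i+1}$, so that
\[m_i=\frac{2m_0}{d_i}\prod_{j=1}^{i-1}\frac{d_j+2}{d_j}\qquad\text{for }i\ge1.\]
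Each complete block contributes a factor $\binom{B+2}{2}$ to the product, and the remaining denominators, including $d_i$, are distinct integers not exceeding $B$. Hence $m_i$ is an integer with $B+2\le m_i=O_B((B+2)^{2i/B})$. Take the vertices of $V_i$ in turn, and join each to the next $d_i+2$ vertices of $V_{i+1}$ in cyclic order. Every vertex of $V_{i+1}$ then has exactly $d_{i+1}$ neighbours in $V_i$. The resulting graph has maximum degree $2B+2$, and any of its components is as required once $2\log(B+2)/B\le\varepsilon$.
\end{proof}

\section{Conclusion}\label{sec:conc}
Theorem~\ref{infinite} also has something to say about finite graphs. Since $Z\le n$, the labels on an $n$-vertex graph of maximum degree $\Delta$ never stray more than $100\Delta^2\log(4n)$ from their initial range, which for small $\Delta$ is much stronger than the general bound of $n-2$ in~\cite{ch}. Restricting our example on the $4$-regular tree to a ball shows that the order $\log n$ is correct for every fixed $\Delta\ge4$. We also note that the proof of periodicity only needs $\sum_v\rho_ve^{\lambda|w_v(0)|}$ to be finite. On graphs of bounded degree and subexponential growth, the initial labels may therefore grow at any sublinear rate in the distance from $o$.

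Several finer questions are left open. We have not determined the constant in the cubic term of Theorem~\ref{main}, and it would be interesting to know whether $T(n,1)/n^3$ converges. For a given maximum degree $\Delta$, our results place the exponential growth rate at which periodicity can first fail between the orders $\Delta^{-2}$ and $\Delta^{-1}\log\Delta$, and we do not know where in this range it lies. Finally, periodicity can fail already in degree $3$, but our unbounded examples need degree $4$. Whether bounded labels remain bounded on the $3$-regular tree is the one case of the question of Long and Narayanan, as a question about degrees, that we have not settled.

\end{document}
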